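# Rupture speed and logarithmic front delay in the long-range Burridge-Knopoff earthquake model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range springs are known to raise the sound speed of the Burridge-Knopoff chain. Here the rupture front itself is located, for the full nonlinear stick-slip lattice loaded to its slipping threshold. Under an explicit condition on the dispersion law, every localized forward disturbance is proved to produce a front at $ct-\frac{3}{2\lambda}\log t+O(1)$, where $c$ and $\lambda$ are the marginal-stability speed and decay rate. The condition holds for every Kac-Baker coupling when the weakening parameter satisfies $\alpha\ge2/\sqrt3$, and for every $\alpha>0$ when the springs are stiff enough. The speed $c$ always exceeds the sound speed. In the first regime it increases with the range of the coupling, and its relative excess persists at infinite range. For nearest neighbours the result proves the speed selection predicted by Langer and Tang.

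---

Earthquake models are studied both for the statistics of many events and for the dynamics of a single one. The Burridge-Knopoff (BK) chain [1,2] serves both purposes. The present work asks a basic dynamical question: where is the rupture front at time $t$? With springs of arbitrary range [3], the displacement of the $n$th block obeys

$$M\ddot U_n=\sum_{m\ne n}K(m-n)(U_m-U_n)-k_oU_n-\Phi,\qquad \Phi=\frac{F_o}{1+\dot U_n/V_o}\quad(\dot U_n>0).\tag{1}$$

We complete the friction law with the usual sticking rule. A block at rest can sustain any force up to $F_o$, and it never slips backward.

For nearest neighbours, Langer and Tang [4] predicted by a marginal-stability argument the speed at which a rupture invades a fault at threshold. Myers and Langer [5] examined the role of small length scales in this selection. The formal theory of Ebert and van Saarloos [6] adds a logarithmic delay to such fronts. Steady fronts have been computed for Coulomb friction [7], and long-range chains have been simulated [8]. Dikandé [3] introduced a Kac-Baker coupling of adjustable extent. He found that the sound speed grows with the range, and simulated the resulting continuum equation.

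Rigorous results on front position concern other equations. Bramson's delay [9,10] is known for lattice and nonlocal Fisher-KPP equations [11,12], by arguments that rest on a maximum principle or on probability. Avery and Scheel [13] dispense with the maximum principle for smooth parabolic equations, assuming a spectrally stable front and taking data from a suitable open set. Gallay and Raugel [14] prove local stability of critical fronts in a damped wave equation. Equation (1) is inertial, discontinuous at zero velocity, and has no comparison principle. To our knowledge even its leading-order speed has not been proved. We obtain the front position up to a bounded error, with no smallness assumption on the data and no assumption that a travelling wave exists.

Put $U_o=F_o/k_o$, $\omega_o^2=k_o/M$ and $2\alpha=\omega_oU_o/V_o$. Measure time in units of $1/\omega_o$, length in lattice spacings and stiffness in units of $k_o$. The slip from threshold, $w_n=1+U_n/U_o$, satisfies

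$$\ddot w_n=(\mathcal Lw)_n-w_n+2\alpha\dot w_n-h(\dot w_n)+R_n,\qquad \dot w_n\ge0,\quad R_n\ge0,\quad R_n\dot w_n=0,\tag{2}$$

$$(\mathcal Lw)_n=\sum_{\ell\in\mathbb Z}K_\ell(w_{n+\ell}-w_n),\qquad h(v)=\frac{4\alpha^2v^2}{1+2\alpha v}.$$

Here $R_n$ is the reaction that holds a stuck block. The coupling is even and nonnegative, with $K_0=0$ and $K_1>0$. The kernel of Ref. [3] is

$$K_\ell=K\,\frac{(1-r)\,r^{|\ell|-1}}{1-r^L}\quad(1\le|\ell|\le L),\qquad 0\le r<1,\quad 1\le L\le\infty,\tag{3}$$

and the sound speed is given by $C_L^2=\sum_{\ell\ge1}\ell^2K_\ell$.

We first examine the dispersion law. A small precursor $e^{\Omega t-\mu n}$ has the amplification rate

$$\Omega(\mu)=\alpha+\sqrt{\alpha^2-1+\mathcal K(\mu)},\qquad \mathcal K(\mu)=2\sum_{\ell\ge1}K_\ell(\cosh\mu\ell-1),$$

where the root has nonnegative real part.

**Condition (H).** There is $\lambda>0$, with $\mathcal K$ finite near $\lambda$ and $\Omega(\lambda)$ real, such that

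- (H1) $\Omega'(\lambda)=\Omega(\lambda)/\lambda=:c$;
- (H2) $D:=\Omega''(\lambda)/2>0$, and $\operatorname{Re}\Omega(\lambda+ik)<\Omega(\lambda)$ for $0<|k|\le\pi$;
- (H3) $\gamma:=\Omega(\lambda)-\alpha>\alpha/2$.

The first two items are the marginal-stability prescription with a dominant real saddle. The third will control the nonlinearity. Differentiating $(\Omega-\alpha)^2$ gives

$$\alpha^2-1+\mathcal K(\lambda)=\gamma^2,\qquad \mathcal K'(\lambda)=2\gamma c,\qquad \mathcal K''(\lambda)=2c^2+4\gamma D.\tag{4}$$

Set $\Lambda=\alpha^2-1+\mathcal K(\lambda+ik)$ and

$$d(k)=\gamma(\gamma^2-\operatorname{Re}\Lambda)-\frac{(\operatorname{Im}\Lambda)^2}{4\gamma}=2\gamma^2Dk^2+O(k^4).\tag{5}$$

The inequality $\operatorname{Re}\sqrt\Lambda<\gamma$ means $|\Lambda|<2\gamma^2-\operatorname{Re}\Lambda$, that is, $d(k)>0$. So (H2) is equivalent to $d(k)\ge d_0k^2$ on $[-\pi,\pi]$ for some $d_0>0$.

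**Proposition.** *Whenever (H) holds, $c>C_L$. For the kernel (3):*

*(a) If $\alpha\ge2/\sqrt3$, then (H) holds for all $K,r,L$, with $c=\min_{\mu>0}\Omega(\mu)/\mu$. This speed increases strictly with $r$ (for $L\ge2$) and with $L$ (for $r>0$). For $L=\infty$,*

$$\lim_{r\to1}\frac c{C_L}=\min_{0<s<1}\frac{\alpha+\sqrt{\alpha^2-1+2Ks^2/(1-s^2)}}{s\sqrt{2K}}\ \ge\ \Big[1+\Big(\frac{\alpha^2}{2K}\Big)^{1/3}\Big]^{3/2}.\tag{6}$$

*(b) For any fixed $\alpha>0$, $r$ and $L$, (H) holds for large $K$. With $\ell_*^2=\sum\ell^4K_\ell/\sum\ell^2K_\ell$,*

$$c=C_L+\tfrac32\big(\alpha^2\ell_*^2C_L/12\big)^{1/3}+O(C_L^{-1/3}).$$

*Proof.* The function $P(\mu)=\mathcal K(\mu)-c^2\mu^2+2\alpha c\mu$ has $P'(0)>0=P'(\lambda)$, and $P''$ is increasing. Hence $P''(0)=2(C_L^2-c^2)<0$.

Next, $\gamma^2-\operatorname{Re}\Lambda=4\sum_{\ell\ge1}K_\ell\cosh(\lambda\ell)\sin^2(k\ell/2)$. By the Cauchy-Schwarz inequality,

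$$(\operatorname{Im}\Lambda)^2\le4(\gamma^2-\operatorname{Re}\Lambda)\sum_{\ell\ge1}K_\ell\frac{\sinh^2\lambda\ell}{\cosh\lambda\ell}.$$

It follows that

$$d(k)\ge\frac\Delta\gamma(\gamma^2-\operatorname{Re}\Lambda),\qquad \Delta=\alpha^2-1+\sum_{\ell\ge1}K_\ell\frac{(\cosh\lambda\ell-1)^2}{\cosh\lambda\ell}.$$

Thus $\Delta>0$ implies (H2).

(a) The quotient $\Omega(\mu)/\mu$ diverges at both ends of its domain, so it has an interior minimum. There $\Delta>0$ and $\gamma^2>\alpha^2-1\ge\alpha^2/4$. Raising $r$ or $L$ stochastically increases the probability law $K_\ell/K$ on $\ell\ge1$, and so strictly raises $\mathcal K(\mu)$ for each $\mu>0$.

For $L=\infty$ and $r\to1$, we have $(1-r)^2C_L^2\to2K$ and $\mathcal K((1-r)s)\to2Ks^2/(1-s^2)$, locally uniformly in $s<1$. The limiting quotient diverges at $s=0$ and $s=1$, so the minima converge. Dropping $\alpha^2-1$ and minimizing gives the bound in (6).

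(b) For $\mu$ of order $C_L^{-1/3}$,

$$\Omega(\mu)/\mu=C_L+\alpha/\mu+C_L\ell_*^2\mu^2/24+O(C_L^{-1/3}).$$

So there is a local minimum at $\lambda\sim(12\alpha/C_L\ell_*^2)^{1/3}$, with the stated value. Both $\gamma$ and $\Delta$ are then of order $C_L^{2/3}$. ∎

The continuum Klein-Gordon equation transmits no signal faster than $C_L$. By (6), the gap between $c$ and $C_L$ survives even when the springs span many blocks. We now show that $c$ is the true speed of the nonlinear rupture.

**Theorem.** *Assume (H). Let $w_n(0),\dot w_n(0)\ge0$ be finitely supported and not all zero. There are constants $w_*>0$ and $C$, depending on the data, such that for $t\ge C$ and $x=|n|-ct+\frac3{2\lambda}\log t$,*

$$w_n(t)\ge w_*\quad\text{if }x\le-C,\qquad w_n(t)+\dot w_n(t)\le C(1+x)^{3/2}e^{-\lambda x}\quad\text{if }x\ge0.$$

*In particular, for each level $0<\bar w\le w_*$,*

$$\max\{n:\ w_n(t)\ge\bar w\}=ct-\frac3{2\lambda}\log t+O(1).\tag{7}$$

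The proof has seven steps. The upper bound uses an energy in which both sticking and nonlinear friction have a favourable sign. The lower bound uses positive test functions, for which $R_n\ge0$ can be discarded. Three ideas are borrowed: the half-line heat kernel as the source of the factor $3/2$ [9,10], energy estimates on the diffusive scale [14], and a weight modelled on the ratio of a backward to a forward solution [15].

Throughout, $\|\cdot\|$ is the $\ell^2$ norm, $(\nabla u)_n=u_{n+1}-u_n$, and $C$ denotes constants independent of $n$ and $t$.

**Step 1: existence and boundedness.** In $\ell^2\times\ell^2$, Eq. (2) is a Lipschitz perturbation of an evolution governed by a maximal monotone operator. It therefore has a unique global solution with locally Lipschitz velocity [16].

Since $\ddot w_n=0$ almost everywhere on $\{\dot w_n=0\}$,

$$|\ddot w_n|\le|(\mathcal Lw)_n-w_n|+2\alpha\dot w_n.$$

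Gronwall's lemma with truncated exponential weights shows that $w,\dot w,\ddot w$ are $O(e^{-\mu|n|})$ for some $\mu>\lambda$, locally uniformly in time. This justifies the summations below. Each $w_n$ is nonnegative and nondecreasing.

Multiply (2) by $\omega_n\dot w_n$, where $\omega_n=e^{-\delta|n-n_0|}$, and sum. The spring term gives the derivative of a nonnegative energy, plus a flux. For each bond $(n,m)$ the flux is bounded by

$$\tfrac12K_{n-m}|\omega_n-\omega_m|(\dot w_n+\dot w_m)|w_n-w_m|\le\tfrac14K_{n-m}|\omega_n-\omega_m|\frac{d}{dt}(w_n+w_m)^2.$$

Since $0\le2\alpha v-h(v)\le1$, integration in time gives

$$\tfrac12\sum\omega_n(\dot w_n^2+w_n^2)\le C+\sum\omega_nw_n+\tfrac12\sum_\ell K_\ell(e^{\delta|\ell|}-1)\sum\omega_nw_n^2.$$

Fix $\delta$ small. The bound is uniform in $n_0$, so

$$w_n+\dot w_n+|\ddot w_n|\le C.\tag{8}$$

**Step 2: a weighted energy.** For $\theta\ge\theta_0$, with $\theta_0$ large, set

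$$\varepsilon=\theta^{-1/5},\qquad \rho=\sqrt{1+\varepsilon^6x^2},\qquad f(x,\theta)=\frac{\rho-1}{4D\varepsilon}.$$

Then

$$f_x=\frac{x}{4D\theta\rho}=O(\varepsilon^2),\quad f_{xx}=\frac1{4D\theta\rho^3}=O(\varepsilon^5),\quad f_{x\theta}=O(\varepsilon^7),\quad f_{xxx}=O(\varepsilon^8).$$

Moreover,

$$-f_\theta-2Df_x^2=\frac{\varepsilon^4(\rho-1)^2(4\rho+5)}{40D\rho^2}\ge0.\tag{9}$$

We use two kinds of moving frame $x=n-y(t)$:

- (I) $\dot\theta=1$, $\varphi=f$, $\kappa=3/2$;
- (II) $\dot\theta=-1$, $\varphi=-f$, $\kappa=0$.

In both, $\dot y=c-\kappa/(\lambda\theta)$. Define

$$\Psi_n=\lambda x+\varphi(x,\theta),\qquad u=e^\Psi w,\qquad p=e^\Psi(\dot w-\alpha w),\qquad \Gamma=\gamma+c\varphi_x,\qquad q=p-\Gamma u.$$

Then $\dot\Psi=-(\alpha+\Gamma+\nu)$, where $\nu=-f_\theta-\kappa/\theta-\kappa\varphi_x/(\lambda\theta)$. By (9),

$$\nu\ge\nu^0:=2Df_x^2-\frac\kappa\theta-\frac{\kappa\varphi_x}{\lambda\theta}=O(\varepsilon^4).$$

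Also $|\nu_n-\nu_m|\le C\varepsilon^7|n-m|$. Equation (2) becomes

$$\dot u=q-\nu u,\qquad \dot p=-(\Gamma+\nu)p+(S+B)u+F,\qquad F=e^\Psi(R-h(\dot w)).$$

Here $S$ and $B$ are the symmetric and antisymmetric parts of $e^\Psi(\mathcal L+\alpha^2-1)e^{-\Psi}$. Their off-diagonal entries are $K_{n-m}\cosh(\Psi_n-\Psi_m)$ and $K_{n-m}\sinh(\Psi_n-\Psi_m)$.

Let $S^0,B^0$ be these operators for $\varphi=0$. The entries of $S-S^0$ and $B-B^0$ are $O(\varepsilon^2)$, with exponential decay in $|n-m|$. The row sums of $B$ are $O(\varepsilon^5)$. In the row sums of $S$, the terms linear in $\varphi_{xx}$ cancel between $\ell$ and $-\ell$. So by (4) these sums are

$$\bar S_n=\alpha^2-1+\mathcal K(\lambda+\varphi_x)+O(\varepsilon^8)=\Gamma^2+2\gamma Df_x^2+O(\varepsilon^6).$$

For any sequence $a$,

$$\langle au,Su\rangle=\sum a_n\bar S_nu_n^2-\tfrac12\sum_{n\ne m}S_{nm}(a_nu_n-a_mu_m)(u_n-u_m).\tag{10}$$

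Introduce the energy and the error size

$$E=\tfrac12\|p\|^2+\|\Gamma u\|^2-\tfrac12\langle u,Su\rangle,\qquad \mathcal E=\varepsilon^6\|u\|^2+\varepsilon^2(\|q\|^2+\|\nabla u\|^2).$$

Note that $\varepsilon^4\|u\|(\|q\|+\|\nabla u\|)\le\mathcal E$. By (10), $E$ is comparable to $\|u\|^2+\|p\|^2$, and

$$|E-\gamma^2\|u\|^2|/\theta\le C\mathcal E.\tag{11}$$

Direct differentiation gives $\dot E=\langle p,F\rangle+I_1+I_2+I_3-I_4$, where

$$\begin{aligned}
I_1&=-\langle\Gamma q,q\rangle+\langle q,Bu\rangle, & I_2&=\langle\Gamma u,(S-\Gamma^2)u\rangle,\\
I_3&=\langle\Gamma u,Bu\rangle+2\langle\Gamma\dot\Gamma u,u\rangle-\tfrac12\langle u,\dot Su\rangle, & I_4&=\langle\nu p,p\rangle+\langle\nu u,(2\Gamma^2-S)u\rangle.
\end{aligned}$$

For $I_1$, use $\|(B-B^0)u\|\le C\varepsilon^2\|\nabla u\|+C\varepsilon^5\|u\|$ and complete the square:

$$I_1=-\gamma\Big\|q-\frac{B^0u}{2\gamma}\Big\|^2+\frac{\|B^0u\|^2}{4\gamma}+O(\mathcal E).$$

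For $I_2$, Eq. (10) gives

$$I_2=2\gamma^2D\|f_xu\|^2-\frac\gamma2\sum_{n\ne m}S^0_{nm}(u_n-u_m)^2+O(\mathcal E).$$

For $I_3$, antisymmetry and (4) give

$$\langle\Gamma u,Bu\rangle=\tfrac12\sum B_{nm}(\Gamma_n-\Gamma_m)u_nu_m=\gamma c^2\sum\varphi_{xx}u_n^2+O(\mathcal E).$$

Since $\dot S_{nm}=B_{nm}(\dot\Psi_n-\dot\Psi_m)$, the term $-\frac12\langle u,\dot Su\rangle$ has the same value up to $O(\mathcal E)$. Since $\dot\Gamma=-c^2\varphi_{xx}+O(\varepsilon^7)$, the middle term cancels both. Hence $I_3=O(\mathcal E)$.

For $I_4$, Eq. (10) gives

$$I_4=\sum\nu_n\Big[p_n^2+(2\Gamma_n^2-\bar S_n)u_n^2+\tfrac12\sum_{m\ne n}S_{nm}(u_n-u_m)^2\Big]+O(\mathcal E).$$

The bracket is nonnegative, so we may replace $\nu$ by $\nu^0$. With $p=\Gamma u+q$ this yields

$$I_4\ge4\gamma^2D\|f_xu\|^2-2\gamma^2\kappa\|u\|^2/\theta-C\mathcal E.$$

By Parseval's identity and (5), the terms in $S^0$ and $\|B^0u\|^2$ combine into $-\mathfrak D(u)$, where $\mathfrak D(u)=\frac1{2\pi}\int_{-\pi}^\pi d(k)|\hat u|^2dk$. Altogether,

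$$\dot E\le\langle p,F\rangle-\mathcal Q+\frac{2\gamma^2\kappa}\theta\|u\|^2+C\mathcal E,\tag{12}$$

$$\mathcal Q=\gamma\Big\|q-\frac{B^0u}{2\gamma}\Big\|^2+\mathfrak D(u)+2\gamma^2D\|f_xu\|^2.$$

By (H2), $\|q\|^2+\|\nabla u\|^2\le C\mathcal Q$.

It remains to treat $\langle p,F\rangle$. Put $J(w)=\int_0^wh(\alpha s)\,ds$, so that $0\le J\le\alpha^2w^2$. Since $h(v)/v^2$ decreases, $wh(\alpha w)\le3J(w)$. Since $h$ increases, $R\dot w=0$ and $Rw\ge0$,

$$(\dot w-\alpha w)(R-h(\dot w))\le-(\dot w-\alpha w)h(\alpha w)\le-\frac{d}{dt}J(w)+3\alpha J(w).$$

Let $\mathcal J=\sum e^{2\Psi_n}J(w_n)$. By (H3), $2\dot\Psi+3\alpha\le-(\gamma-\alpha/2)$ for large $\theta_0$. Therefore

$$\langle p,F\rangle\le-\dot{\mathcal J}-(\gamma-\alpha/2)\mathcal J.\tag{13}$$

**Step 3: a half-line oscillator inequality.** We claim that

$$\mathcal Q\ge\Big(\frac{3\gamma^2}{2\theta}-C\varepsilon^6\Big)\|u\|^2-\frac C\varepsilon.\tag{14}$$

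By (5) and (H2), $d(k)\ge2\gamma^2Dk^2/(1+C_1k^2)$ for some $C_1>0$. Fix an integer $N$ with $N^2\ge12C_1$. The elementary inequality $\sin^2z\le z^2/(1+z^2/3)$ then gives

$$\mathfrak D(u)\ge2\gamma^2DN^{-2}\sum(u_{n+N}-u_n)^2.$$

Let $\tilde u=u\mathbf 1_{x>N}$. By (8), $\|u-\tilde u\|\le C$.

Take $Y(x)=xe^{-f}$, which is positive for $x>0$. On each bond use

$$(a-b)^2\ge a^2(1-Y_b/Y_a)+b^2(1-Y_a/Y_b),$$

where $Y_a,Y_b$ are the values of $Y$ at its two ends. Summing, and expanding for $x>N$,

$$\frac1{N^2}\sum(\tilde u_{n+N}-\tilde u_n)^2\ge\sum\tilde u_n^2\,\frac{2Y(x)-Y(x+N)-Y(x-N)}{N^2Y(x)}\ge\sum\Big(f_{xx}+\frac{2f_x}x-f_x^2-C\varepsilon^6\Big)\tilde u_n^2.$$

Since $(1-\rho^{-2})/\theta=16D^2\varepsilon f_x^2$,

$$f_{xx}+\frac{2f_x}x=\frac{\rho^{-3}+2\rho^{-1}}{4D\theta}\ge\frac3{4D\theta}-C\varepsilon f_x^2.$$

Move the terms in $f_x^2$ to the left and divide by $1+C\varepsilon$. Then return from $\tilde u$ to $u$ using $(a+b)^2\ge(1-\varepsilon)a^2-b^2/\varepsilon$. This proves (14).

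**Step 4: the upper bound.** The quantity $W=E+\mathcal J$ is comparable to $\sum e^{2\Psi_n}(w_n+\dot w_n)^2$. In (12), apply (14) to $(1-\varepsilon)\mathcal Q$, and use the remaining $\varepsilon\mathcal Q$ to absorb the errors $\varepsilon^2(\|q\|^2+\|\nabla u\|^2)$. Together with (11) and (13), this gives

$$\dot W\le\Big(\frac{2\kappa-3/2}\theta+C\theta^{-6/5}\Big)W+C\theta^{1/5}.$$

In both frames $2\kappa-\frac32=\frac32\dot\theta$. As $\theta^{-6/5}$ and $\theta^{-13/10}$ are integrable, Gronwall's lemma yields

$$(\theta^{-3/2}W)(t_2)\le C(\theta^{-3/2}W)(t_1)+C\qquad(t_1\le t_2).\tag{15}$$

From now on set

$$\sigma(t)=ct-\tfrac3{2\lambda}\log(t+\theta_0),\qquad x=n-\sigma(t),\qquad Z_n=e^{\lambda x}(w_n+\dot w_n).$$

Frame (I), with $y=\sigma$ and $\theta=t+\theta_0$, gives

$$\sum e^{2f}Z_n^2\le C\theta^{3/2}.\tag{16}$$

Since $f\ge(|x|/\sqrt\theta-1)/4D$, the Cauchy-Schwarz inequality implies

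$$\sum|x|^jZ_n\le C(t+\theta_0)^{1+j/2}\qquad(0\le j\le3).\tag{17}$$

Now fix $t$ and $b\ge1$. For times $s\in[t/2,t]$ use frame (II), with $y(s)=\sigma(t)-c(t-s)$ and $\theta=\theta_0+b^2+t-s$. Here $|y(s)-\sigma(s)|\le C$, so (16) bounds $\theta^{-3/2}W$ at $s=t/2$.

At $s=t$ we have $\theta=\theta_0+b^2$, and $f\le x^2/(8D\theta)\le C$ for $|x|\le b$. Hence (15), with (8) for $x<0$, gives

$$\sum_{x\le b}Z_n^2\le Cb^3\qquad(b\ge1,\ t\ge0).\tag{18}$$

This contains the upper bound of the theorem for $n\ge0$. The case $n<0$ follows by reflection.

**Step 5: a first moment that does not decay.** For a test function $\psi\ge0$, put

$$\mathcal M[\psi]=\sum\big[\psi\dot w-(\dot\psi+2\alpha\psi)w\big],\qquad \mathcal P\psi=\mathcal L\psi-\psi-\ddot\psi-2\alpha\dot\psi.$$

By (2) and $R\ge0$,

$$\frac{d}{dt}\mathcal M[\psi]\ge\sum w\,\mathcal P\psi-\sum\psi\,h(\dot w).\tag{19}$$

Let $\psi=e^{\lambda\xi}G(\xi,t)$, where $\xi=n-ct$ up to a constant. Taylor's formula and (4) give the exact identities

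$$\mathcal M[\psi]=\sum e^{\lambda\xi}\big[G\dot w+\big((\gamma-\alpha)G+cG_\xi-G_t\big)w\big],\tag{20}$$

$$e^{-\lambda\xi}\mathcal P\psi=2\gamma G_t-(\partial_t-c\partial_\xi)^2G+\int\varpi(z)G_{\xi\xi}(\xi+z,t)\,dz.\tag{21}$$

The kernel $\varpi(z)=\sum_{\ell:\,\ell/z>1}K_\ell e^{\lambda\ell}|\ell-z|$ decays exponentially. It satisfies $\int\varpi=c^2+2\gamma D$, and $\varpi(z)\ge\varpi(-z)$ for $z>0$.

Take $\xi=n-ct$, so that $\xi\le x$. By (8) and (18), $\dot w_n\le Ce^{-\lambda\xi/2}$. Hence $h(\dot w_n)\le\eta(\xi)\dot w_n$, where $\eta(\xi)=\min(2\alpha,Ce^{-\lambda\xi/2})$ is nonincreasing.

Choose $z_0\ge1$ so that

$$I(j)=\int_{-z_0}^{z_0}\varpi(z)e^{jz}dz-c^2$$

satisfies $I(0)>\gamma D$. For $j\ge0$ we have $I(j)\ge I(0)$, and $I(j)\to\infty$ as $j\to\infty$. We can therefore make three choices in turn:

1. $0<\delta<\lambda/2$ such that $I\ge\gamma D$ on $[-\delta,\infty)$.
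2. $j_1\ge\max(1,\alpha/c)$ such that $I(j_1)\ge2\alpha c(\lambda+1)+\gamma D$.
3. $\delta_1>0$ such that inserting $e^{-\delta_1z^2/2}$ in the integral lowers $I$ by at most $\gamma D/2$ on $[-\delta,j_1]$.

Let $j(s)=\max(-\delta,\,j_1-\delta_1s_+)$. Define $g>0$ by $g'/g=j(s)$ and $\int g=1$. Let $\chi''=g$, with $\chi$ and $\chi'$ vanishing at $-\infty$. Then $\chi(s)=s_++O(1)$ and $0<\chi'<1$.

Take $G=\chi(s)$ with $s=\xi-\xi_0$. Since $g(s+z)\ge g(s)e^{j(s)z-\delta_1z^2/2}$, Eq. (21) gives

$$e^{-\lambda\xi}\mathcal P\psi\ge\big(I(j(s))-\gamma D/2\big)g(s).$$

For large $\xi_0$ the right side is at least $c\eta(\xi)(\lambda\chi+\chi')$. For $s\le0$ this follows from $\chi=g/j_1^2$, $\chi'=g/j_1$ and the choice of $j_1$. For $s\ge0$ it follows from $\lambda\chi+\chi'\le C(1+s)e^{\delta s}g$ and $\eta\le Ce^{-\lambda(s+\xi_0)/2}$.

Thus $\mathcal P\psi\ge c\eta\psi_\xi\ge c(\eta\psi)_\xi$. By (19),

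$$\frac{d}{dt}\Big(\mathcal M[\psi]+\sum\eta\psi w\Big)\ge\sum w\big[\mathcal P\psi-c(\eta\psi)_\xi\big]\ge0.$$

Take $\xi_0$ also beyond the support of the data. On that support $c\chi'=cj_1\chi\ge\alpha\chi$. So by (20) this nondecreasing quantity starts from a value $M_0>0$.

With $\theta=t+\theta_0$, we have $e^{\lambda\xi}=\theta^{-3/2}e^{\lambda x}$ and $\chi=x_++O(\log\theta)$, while $\chi'$ and $\eta\chi$ are bounded. Using (17) with $j=0$, we conclude that

$$\liminf_{t\to\infty}\ \theta^{-3/2}\sum x_+e^{\lambda x}\big[\dot w_n+(\gamma-\alpha)w_n\big]\ge M_0.\tag{22}$$

**Step 6: slip at the predicted position.** Fix a small $\beta\in(0,1/2)$ and then a large $\tau_0$. For large $T$ and $\beta T\le t\le T$, put

$$\tau=\tau_0+T-t,\qquad \xi=n-\sigma(T)+c(T-t),\qquad G=\chi_0(\xi)\,\tau^{-3/2}e^{-\xi^2/4D\tau}.$$

Here $\chi_0\ge0$ is smooth, vanishes for $\xi\le0$, and equals $\xi$ for $\xi\ge1$. On this time interval $|\xi-x|\le C_\beta$. Constants $C_\beta$ may depend on $\beta$, but not on $T$ or $\tau_0$.

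At $t=\beta T$, with $\theta=\beta T+\theta_0$, we have

$$e^{\lambda\xi}=\Big(\frac{T+\theta_0}{\theta}\Big)^{3/2}e^{\lambda x},\qquad \tau^{3/2}G=x_++O\big(C_\beta+|x|^3/T\big),\qquad \tau^{3/2}(|G_\xi|+|G_t|)\le C.$$

Equations (17), (20) and (22) give

$$\liminf_{T\to\infty}\mathcal M[\psi](\beta T)\ge(1-\beta)^{-3/2}(M_0-C\beta)\ge M_0/2,$$

which fixes $\beta$.

Rewrite (21) as

$$e^{-\lambda\xi}\mathcal P\psi=2\gamma(G_t+DG_{\xi\xi})+2cG_{\xi t}-G_{tt}+\int\varpi(z)\big[G_{\xi\xi}(\xi+z)-G_{\xi\xi}(\xi)\big]dz.$$

The first term vanishes outside $[0,1]$. On $[0,1]$ all derivatives of $G$ that occur are $O(\tau^{-3/2})$. For $\xi\ge1$, the derivatives $G_{\xi\xi\xi}$, $G_{\xi t}$ and $G_{tt}$ are $O(\tau^{-5/2}e^{-\xi/\sqrt\tau})$. Hence, for some $\delta_2>0$,

$$|e^{-\lambda\xi}\mathcal P\psi|\le C\tau^{-3/2}e^{-\delta_2|\xi|}+C\tau^{-5/2}e^{-|\xi|/\sqrt\tau}.$$

By (18), $\sum_{|x|\le b}Z_n\le Cb^2$, so $\sum w|\mathcal P\psi|\le C_\beta\tau^{-3/2}$. Also

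$$\sum\psi h(\dot w)\le C_\beta\tau^{-3/2}\sum_{\xi>0}(1+\xi)e^{-\lambda\xi}Z_n^2\le C_\beta\tau^{-3/2}.$$

Integrating (19) gives, for large $\tau_0$ and all large $T$,

$$\mathcal M[\psi](T)\ge M_0/3-C_\beta\tau_0^{-1/2}\ge M_0/4.$$

At $t=T$ the function $G$ is a fixed profile in $x$, supported in $x\ge0$, with a Gaussian tail. By (18) there is an integer $b$, independent of $T$, such that sites with $x>b$ contribute at most $M_0/8$ to (20). So some block with $0\le x\le b$ has $w_n+\dot w_n$ bounded below, uniformly in $T$.

Since $w_n\ge0$ and $|\ddot w_n|\le C$, following the motion backward from $T$ gives $\dot w_n(T)^2\le Cw_n(T)$. Therefore, for some $w_1>0$,

$$\max_{0\le n-\sigma(T)\le b}w_n(T)\ge w_1\qquad\text{for all large }T.\tag{23}$$

**Step 7: the blocks behind the front.** On $[t,t+1]$, Eq. (2) and monotonicity give

$$\ddot w_{n-1}\ge K_1w_n(t)-\Big(1+\sum_\ell K_\ell\Big)w_{n-1}(t+1).$$

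Integrating twice,

$$w_{n-1}(t+1)\ge\frac{K_1\,w_n(t)}{3+\sum_\ell K_\ell}.\tag{24}$$

Given a large $n$, choose $T$ with $\sigma(T)=n$. By (23) and at most $b$ applications of (24), $w_n(T+b)\ge w_2$ for a constant $w_2>0$. Hence $w_n(t)\ge w_2$ whenever $\sigma(t)\ge n+cb$. By (24), the finitely many remaining blocks with $n\ge0$ also acquire positive slip in finite time. Reflection covers $n<0$, and the theorem is proved. ∎

Finally, some condition on the parameters is necessary, because a weakly coupled fault with $\alpha<1$ arrests the rupture. Solve $\ddot Y=1-Y+2\alpha\dot Y$ from $(Y,\dot Y)=(0,1)$ up to the first zero of $\dot Y$, where $Y=Y_*(\alpha)>1$. Write $\dot Y=V(Y)$ on this arc, and set $V=0$ beyond it. Then $V\ge1$ on $[0,1]$.

Fix $t$ and let $\Pi=w_n(0)+\dot w_n(0)+\sum_\ell K_\ell w_{n+\ell}(t)$. Whenever block $n$ moves before time $t$, we have $\ddot w_n\le\Pi-w_n+2\alpha\dot w_n$. The quantity $e=\dot w_n^2-\Pi^2V(w_n/\Pi)^2$ is initially nonpositive and obeys $\dot e\le4\alpha e$ wherever it is positive. It therefore stays nonpositive, and $w_n(t)\le Y_*\Pi$. Summing over $n$ shows that the total slip remains bounded if $Y_*\sum_\ell K_\ell<1$.

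Under (H), then, the rupture travels faster than sound, at the marginal-stability speed, and lags behind $ct$ by $\frac3{2\lambda}\log t$ up to a bounded error. For $\alpha\ge2/\sqrt3$, the enhancement with range that Ref. [3] found for the sound speed holds for the nonlinear rupture speed as well. We have not proved convergence to a fixed front profile. Nor have we treated faults loaded below threshold, or the couplings for $\alpha<2/\sqrt3$ that satisfy neither (H) nor the arrest criterion.

**References**

[1] R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. 57, 341 (1967).

[2] J. M. Carlson and J. S. Langer, Phys. Rev. Lett. 62, 2632 (1989); Phys. Rev. A 40, 6470 (1989).

[3] A. M. Dikandé, arXiv:nlin/0402018 (2004).

[4] J. S. Langer and C. Tang, Phys. Rev. Lett. 67, 1043 (1991).

[5] C. R. Myers and J. S. Langer, Phys. Rev. E 47, 3048 (1993).

[6] U. Ebert and W. van Saarloos, Physica D 146, 1 (2000).

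[7] C. B. Muratov, arXiv:patt-sol/9901003; D. S. Amundsen et al., arXiv:1509.01542.

[8] J. Xia, H. Gould, W. Klein and J. B. Rundle, Phys. Rev. Lett. 95, 248501 (2005); T. Mori and H. Kawamura, arXiv:0802.1305.

[9] M. Bramson, Mem. Am. Math. Soc. 44, no. 285 (1983).

[10] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media 8, 275 (2013).

[11] C. Besse, G. Faye, J.-M. Roquejoffre and M. Zhang, arXiv:2206.04358; Y. Hu, arXiv:2609.10143.

[12] C. Graham, arXiv:2005.04524; E. Bouin, C. Henderson and L. Ryzhik, arXiv:1710.03628.

[13] M. Avery and A. Scheel, arXiv:2012.06443.

[14] Th. Gallay and G. Raugel, arXiv:patt-sol/9812007.

[15] P. Michel, S. Mischler and B. Perthame, J. Math. Pures Appl. 84, 1235 (2005).

[16] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, Amsterdam, 1973), Chap. III.
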